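\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\tM}{\widetilde M}
\newcommand{\bM}{\overline M}
\newcommand{\hV}{\widehat V}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Exact limit laws for the reach of Gaussian-embedded manifolds}
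\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Map a closed manifold into the unit sphere of $\R^k$ by $k$ independent copies of a Gaussian process. Adler, Krishnan, Taylor and Weinberger proved that the reach of the image converges as $k\to\infty$ when the paths are $C^3$, and bounded its fluctuations when they are $C^6$. Assuming only continuity, we prove a dichotomy: either the map fails to be an embedding of positive reach in every positive codimension, or the process is nondegenerate and $C^{1,1}$.

In the second case we prove convergence, identify the limit law of the fluctuations, and obtain a law of the iterated logarithm. Its constant takes one of two universal values, according to whether the reach is set by a bottleneck or by curvature. We also find a universal large deviation rate, and two-sided bounds at finite $k$ which agree up to a factor of about two.
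\end{abstract}

\noindent\textit{AMS Subject Classification.} Primary: 60G15, 60D05; Secondary: 60F05, 60F10, 60F15.

\noindent\textit{Keywords.} Gaussian process, random embedding, reach, critical radius, fluctuation theory, Gaussian width.

\section{Introduction}

We ask two questions about a family of random manifolds introduced by Adler, Krishnan, Taylor and Weinberger \cite{AKTW}. The first is geometric: when do these manifolds have positive reach? The second is probabilistic: when they do, how exactly does the reach behave as the ambient dimension grows?

\subsection{Gaussian embeddings}

Let $f$ be a centered, unit variance Gaussian process on a closed $m$-dimensional manifold $M$, with covariance $\cC$, and let $f_1,f_2,\dots$ be independent copies of it. Put
\[
f^k=(f_1,\dots,f_k),\qquad h^k=f^k/\|f^k\|\colon M\to S^{k-1}.
\]
The process itself maps $M$ into the unit sphere of the Hilbert space spanned by the variables $f(x)$. The random set $h^k(M)$ is a normalised random projection of this deterministic image, and one would like to know how much geometry survives the projection. For intrinsic quantities this is studied in \cite{KTA}.

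\subsection{Reach}

The reach, or critical radius, of a set is the width of the largest tube around it in which nearest points are unique \cite{Federer}. It is an extrinsic quantity, which responds both to curvature and to near self-intersections. We write $\theta_k$ for the angular reach of $h^k(M)$, and $\theta_k(x)$ for its local version at $h^k(x)$.

The main theorem of \cite{AKTW} has two parts. For nondegenerate processes with $C^3$ paths, $\cot^2\theta_k$ converges almost surely to the critical variance $\sigma_c^2(f)$ of Gaussian extremal theory \cite{TTA,AT}. For $C^6$ paths, the local error $\sqrt k\,|\cot^2\theta_k(x)-\sigma_c^2(f,x)|$ is dominated by a weakly convergent sequence of processes. The limit law of the error itself is not identified there. The authors expected that $C^{2+\epsilon}$ would suffice for the first part, and suggested that the high smoothness in the second was necessary.

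\subsection{Main results and structure of the paper}

Our main result, Theorem \ref{main}, assumes only that $f$ is continuous. It says that either $\theta_k=0$ for all $k\ge m+2$, or $f$ is a nondegenerate $C^{1,1}$ process in suitable charts. In the second case the whole limit theory holds, with no further condition. The reach converges, and
\[
\sqrt k\,\big(\cot^2\theta_k-\sigma_c^2(f)\big)
\]
converges in distribution, as do its local versions. The limit is the supremum of an explicit Gaussian process over the pairs of points at which the reach is asymptotically attained. Moreover, with probability one,
\[
\limsup_{k\to\infty}\sqrt{\frac{k}{2\log\log k}}\,\big(\cot^2\theta_k-\sigma_c^2(f)\big)=\sqrt v\,\sigma_c^2(f),
\]
where $v=12$ if the reach is attained by curvature and $v=4$ otherwise. Neither the dimension nor the covariance enters $v$ in any other way. Theorem \ref{finite} estimates $\theta_k$ from both sides at finite $k$, and Theorem \ref{ldp} treats large deviations.

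Section \ref{sec:reach} recalls what we need about reach and discusses related work. Section \ref{sec:GP} states the theorems. Section \ref{sec:comp} derives a formula for the reach of $h^k(M)$ which is free of singular ratios. Section \ref{sec:four} deduces the main theorem from four lemmas, proved in Sections \ref{sec:nec}--\ref{sec:var}. Section \ref{sec:fluct} describes the limit laws further, and Sections \ref{sec:finite} and \ref{sec:ldp} prove the other two theorems. Appendix 1 contains routine estimates, and Appendix 2 contains examples which show the limits of what can be true.

\section{Critical radius and positive reach}\label{sec:reach}

\subsection{The definition}

Let $N\subset S^{k-1}$ be compact, with more than one point. Its reach in $\R^k$ is the largest $\rho$ such that every point at distance less than $\rho$ from $N$ has a unique nearest point in $N$. The origin shows that $\rho\le1$, and we write $\rho=\sin\theta(N)$ with $\theta(N)\in[0,\pi/2]$. Since $z\ne0$ and $z/\|z\|$ have the same nearest points, $\theta(N)$ is the reach for the angular metric, truncated at $\pi/2$.

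Suppose that $N$ is a closed $C^1$ submanifold of positive codimension in the sphere, and $p\in N$. The local reach $\theta(N,p)$ is the largest $s$ such that, for each unit normal $\eta$ to $N$ in the sphere at $p$, the open cap of radius $s$ about $p\cos s+\eta\sin s$ misses $N$. This cap misses $p'$ exactly when $\ip{p'}{\eta}\le(1-\ip p{p'})\cot s$. Hence, as in \cite{JJ,TK,AKTW},
\begin{equation}\label{local}
\cot\theta(N,p)=\sup_{p'\in N\setminus\{p\}}\frac{\|P_p^\perp p'\|}{1-\ip p{p'}},
\end{equation}
where $P_p^\perp$ projects onto the orthogonal complement of $\R p\oplus T_pN$. By \cite[Theorem 4.18]{Federer}, $\theta(N)=\inf_p\theta(N,p)$.

We set $\theta_k=\theta(h^k(M))$ if $f^k$ has no zero and $h^k$ is injective, and $\theta_k=0$ otherwise. When $h^k$ is a $C^1$ embedding, $\theta_k(x)=\theta(h^k(M),h^k(x))$.

\subsection{Smoothness, bottlenecks and curvature}

A function is $C^{1,1}$ if it has a Lipschitz gradient. The following result goes back to Federer and was proved by Lytchak \cite[Proposition 1.4]{Lytchak}. An elementary proof is given in \cite{LW}.

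\begin{theorem}\label{lytchak}
A compact topological submanifold of $\R^k$ without boundary has positive reach if and only if it is a $C^{1,1}$ submanifold.
\end{theorem}

Aamari et al.\ \cite{Aamari} showed that the reach of a $C^2$ submanifold is attained either by curvature or at a bottleneck, that is, a chord normal to the manifold at both ends. This was extended to compact sets in \cite{LW}. We need a Hilbert space form of this alternative, and prove it in Section \ref{sec:var} by a midpoint argument of the kind used in \cite{BLW}.

\subsection{Random projections and manifold learning}

The reach controls the sample size needed to learn a manifold \cite{NSW}, so its fate under dimension reduction matters. It is known that Gaussian projections nearly preserve the \emph{distances} on a submanifold of $\R^d$ once $k$ exceeds a bound depending only on dimension, volume and reach \cite{BW,Dirksen,IST}. For the reach itself, Eftekhari and Wakin \cite{EW} obtained a lower bound which, for Gaussian matrices, loses a factor of order $\sqrt{k/d}$. Theorem \ref{finite} replaces $d$ by a squared Gaussian width and supplies a matching bound in the other direction.

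\section{Gaussian processes on manifolds, and the main theorem}\label{sec:GP}

\subsection{Regular processes}

The following is our only standing assumption.

\begin{assumption}\label{ass}
$M$ is a compact, connected topological manifold without boundary, of dimension $m\ge1$, and $f$ is a centered, unit variance Gaussian process on $M$ with continuous paths.
\end{assumption}

\begin{definition}
The process $f$ is \emph{regular} if $\cC(x,y)<1$ for $x\ne y$, and every point of $M$ lies in a chart $\phi$ such that $f\circ\phi^{-1}$ is almost surely $C^{1,1}$, with a gradient that is a nondegenerate Gaussian vector at each point.
\end{definition}

The processes of \cite{AKTW} are regular. No nondegeneracy of second derivatives is asked for here.

Let $\cH$ be the closed span of the $f(x)$ in $L^2(\P)$. We use $\ip\cdot\cdot$ and $\|\cdot\|$ both in $\cH$ and in $\R^k$, while $|s|$ is the absolute value of the random variable $s\in\cH$. Standard facts on Gaussian processes are used as in \cite{Bogachev,LT}. These are the zero--one law for measurable subspaces, Fernique's theorem, concentration, and the Sudakov and Sudakov--Fernique inequalities.

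\subsection{The parameter $\sigma_c^2(f)$ and the process $\gamma$}

Let $f$ be regular. Let $T_x\subset\cH$ be the span of its first derivatives at $x$, and put $\cE_x=\R f(x)\oplus T_x$. The sum is orthogonal because the variance is constant. On $\tM=\{(x,y)\in M\times M:x\ne y\}$ define
\begin{gather*}
a=f(x),\qquad r=\|f(y)-f(x)\|=\sqrt{2(1-\cC(x,y))},\qquad q=\frac{f(y)-f(x)}r,\\
n=\frac{f(y)-\E\{f(y)\mid f(x),\nabla f(x)\}}{1-\cC(x,y)},\qquad V=\|n\|^2 .
\end{gather*}
We display the arguments $(x,y)$ only when needed. The variable $n$ is the $f^x(y)$ of \cite{TTA,AKTW}. There is a $t\in T_x$ such that
\begin{equation}\label{decomp}
f(y)-f(x)=t+\tfrac12r^2(n-a),\qquad n\perp\cE_x .
\end{equation}
For nonempty $F\subset M$ put
\[
\sigma_c^2(f,F)=\sup_{x\in F,\ y\ne x}V(x,y),\qquad \theta_k(F)=\inf_{x\in F}\theta_k(x).
\]
The choices $F=\{x\}$ and $F=M$ give $\sigma^2_c(f,x)$ and $\sigma_c^2(f)$. We say that $f$ is in the \emph{curvature case} if $V\to\sigma_c^2(f)$ along some sequence of pairs approaching the diagonal. Otherwise $f$ is in the \emph{bottleneck case}.

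The fluctuations are governed by the centered random variables
\begin{equation}\label{Y}
Y=n^2+V\,(a^2-2q^2).
\end{equation}
Let $\gamma$ be the centered Gaussian process on $\tM$ with the covariance of $Y$. Since $Y$ is locally Lipschitz in $L^2$, we may take $\gamma$ continuous on $\tM$. Define
\begin{equation}\label{gstar}
\gamma^*(F)=\lim_{\delta\downarrow0}\ \sup\big\{\gamma(x,y):\ x\in F,\ V(x,y)\ge\sigma_c^2(f,F)-\delta\big\}.
\end{equation}

Finally, let $\cK$ consist of the chords $q(x,y)$ and the unit vectors of the spaces $\cE_x$. Let $\cT=\cK\cup\{n(x,y):(x,y)\in\tM\}$, and put
\[
w_1=\E\sup_{s\in\cK}|s|,\qquad w_2(F)=\E\sup_{x\in F,\ y\ne x}n(x,y).
\]
The elements of $\cT$ are combinations of values and first derivatives of $f$, with coefficients depending continuously on the parameters. So they are defined path by path, and suprema may be taken over countable dense sets. The next lemma is proved in Appendix 1.

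\begin{lemma}\label{basic}
If $f$ is regular, then $x\mapsto f(x)$ is a $C^{1,1}$ embedding of $M$ into $\cH$, and $\E\sup_{\cT}|s|<\infty$. In particular $\sigma_c(f)$, $w_1$ and $w_2(M)$ are finite. For $k\ge2m+2$, $h^k$ is almost surely a $C^{1,1}$ embedding.
\end{lemma}

\subsection{Main results}

\begin{theorem}\label{main}
Under Assumption \ref{ass}, if $f$ is not regular, then $\theta_k=0$ almost surely for every $k\ge m+2$. If $f$ is regular, the following hold.
\begin{enumerate}
\item[\rm(i)] Almost surely, $\theta_k>0$ for all $k\ge2m+2$, and $\cot^2\theta_k(x)\to\sigma_c^2(f,x)$ uniformly in $x\in M$.
\item[\rm(ii)] The process $\gamma$ is almost surely bounded. On an extension of the probability space there are copies $\gamma^{(k)}$ of $\gamma$ such that, in probability,
\begin{equation}\label{strong}
\sup_{x\in M}\Big|\sqrt k\cot^2\theta_k(x)-\sup_{y\ne x}\big(\sqrt k\,V(x,y)+\gamma^{(k)}(x,y)\big)\Big|\to0 .
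\end{equation}
For every nonempty $F\subset M$, and jointly for finitely many such sets,
\begin{equation}\label{clt}
\sqrt k\,\big(\cot^2\theta_k(F)-\sigma_c^2(f,F)\big)\ \Rightarrow\ \gamma^*(F).
\end{equation}
\item[\rm(iii)] Let $v=12$ in the curvature case and $v=4$ in the bottleneck case. Almost surely,
\[
\limsup_{k\to\infty}\sqrt{\frac k{2\log\log k}}\,\big(\cot^2\theta_k-\sigma_c^2(f)\big)=\sqrt v\,\sigma_c^2(f).
\]
\end{enumerate}
\end{theorem}

The right side of \eqref{gstar} is the directional derivative of the supremum functional, familiar from the delta method \cite{Shapiro,CCR}. That method requires a functional central limit theorem for $Y$, which can fail for regular processes. Also, \eqref{strong} cannot be replaced by weak convergence of the local fluctuations in $C(M)$, even for $C^\infty$ processes. Both failures are exhibited in Appendix 2.

The next theorem involves no constant depending on $f$ or $M$.

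\begin{theorem}\label{finite}
There are absolute constants $c,C>0$ with the following property. Let $f$ be regular and $F\subset M$ nonempty, and write $\sigma=\sigma_c(f,F)$ and $w_2=w_2(F)$. If $u\ge1$ and $\ep=(w_1+u)/\sqrt k\le c$, then with probability at least $1-5e^{-u^2}$,
\[
(1-C\ep)\max\Big(\sigma,\frac{w_2}{\sqrt k}\Big)\ \le\ \cot\theta_k(F)\ \le\ (1+C\ep)\Big(\sigma+\frac{w_2}{\sqrt k}\Big).
\]
\end{theorem}

Thus $k\ge C\delta^{-2}(w_1^2+w_2^2/\sigma^2+u^2)$ suffices for a relative error $\delta$. In the range of the theorem, $k\gtrsim w_2^2/\sigma^2$ is necessary even for a bounded relative error. The width $w_1$ is the one which governs the preservation of distances, and which is estimated by dimension, volume and reach in \cite{Dirksen,IST}. Appendix 2 shows that $w_2$ admits no such estimate.

\begin{theorem}\label{ldp}
Let $f$ be regular with $\sigma_c(f)>0$. For every $\lambda>1$,
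\[
\limsup_{k\to\infty}\frac1k\log\P\{\cot\theta_k>\lambda\sigma_c(f)\}\ \le\ -I(\lambda),\qquad I(\lambda)=\frac12\log\frac{(2\lambda+1)^3}{27\lambda^2}.
\]
In the curvature case the limit exists and equals $-I(\lambda)$.
\end{theorem}

Two matters are left open. We do not compute the exact large deviation rate in the bottleneck case. And for $2m+2\le k\lesssim w_1^2$ we prove only that the reach is positive, so we do not answer the question of Feng and Adler \cite{FA} about fixed $k$ and growing frequency.

\section{Computation of the critical radius}\label{sec:comp}

In this section $f$ is regular and $k\ge2m+2$. For $s\in\cH$, let $s_j$ be the variable obtained on replacing $f$ by $f_j$. Put
\[
Gs=(s_1,\dots,s_k),\qquad A=G/\sqrt k,\qquad D_k(s,s')=\sqrt k\,\big(\ip{As}{As'}-\ip s{s'}\big).
\]
Let $P_x$ be the orthogonal projection of $\R^k$ onto $A\cE_x$, and write $a'=f(y)$.

\begin{lemma}\label{identity}
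Almost surely, $\cot^2\theta_k(x)=\sup_{y\ne x}\hV_k(x,y)$ for all $x$, where
\begin{equation}\label{id}
\hV_k^{1/2}=\frac{\|Aa\|\,\|(I-P_x)An\|}{\|Aq\|^2-b^2},\qquad b=\frac{\ip{Aq}{Aa+Aa'}}{\|Aa\|+\|Aa'\|}.
\end{equation}
\end{lemma}

\begin{proof}
The point $h^k(x)$ and the tangent space there span $A\cE_x$. By \eqref{decomp}, the numerator in \eqref{local} is
\[
\|(I-P_x)h^k(y)\|=\frac{r^2\|(I-P_x)An\|}{2\|Aa'\|}.
\]
Since $\|Aa'\|-\|Aa\|=rb$, the denominator is given by
\begin{equation}\label{denom}
2\|Aa\|\|Aa'\|\big(1-\ip{h^k(x)}{h^k(y)}\big)=\|Aa'-Aa\|^2-\big(\|Aa'\|-\|Aa\|\big)^2=r^2\big(\|Aq\|^2-b^2\big).
\end{equation}
On dividing, $r^2$ cancels.
\end{proof}

This cancellation is what removes the need for higher derivatives. To expand \eqref{id}, let $Y_j$ be the copy of $Y$ built from $f_j$, and put
\begin{equation}\label{gk}
\gamma_k=k^{-1/2}\sum_{j\le k}Y_j=D_k(n,n)+V\big(D_k(a,a)-2D_k(q,q)\big),\qquad \Delta_k=\sup_{\cT\times\cT}|D_k|.
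\end{equation}

\begin{lemma}\label{expand}
If $\sup_{\cK\times\cK}|D_k|\le\eta\sqrt k$ with $\eta\le1/4$, then
\begin{equation}\label{factor}
\hV_k^{1/2}=(1+O(\eta))\,\|(I-P_x)An\|
\end{equation}
on $\tM$, with an absolute implied constant. If $\Delta_k\le\sqrt k/4$, then
\begin{equation}\label{expansion}
\sup_{\tM}\big|\sqrt k(\hV_k-V)-\gamma_k\big|\le C(1+\sigma_c^2(f))\,\Delta_k^2/\sqrt k .
\end{equation}
\end{lemma}

\begin{proof}
For $s\in\cK$ we have $|\,\|As\|^2-1|\le\eta$. Since $q\perp a+a'$, also $b^2\le\eta^2/(1-\eta)$. This proves \eqref{factor}. For the second claim take $\eta=\Delta_k/\sqrt k$. Since $n\perp\cE_x$,
\[
\|P_xAn\|=\sup_{s\in\cE_x,\ \|s\|=1}\frac{|\ip{As}{An}|}{\|As\|}\le2\eta .
\]
Therefore
\[
\hV_k=\frac{\big(1+k^{-1/2}D_k(a,a)\big)\big(V+k^{-1/2}D_k(n,n)+O(\eta^2)\big)}{\big(1+k^{-1/2}D_k(q,q)-b^2\big)^2},
\]
and the denominator is at least $(2/3)^2$. A first order expansion gives \eqref{expansion}.
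\end{proof}

\section{Four key lemmas and the proof of the main theorem}\label{sec:four}

The first lemma is the converse half of the dichotomy.

\begin{lemma}\label{nec}
If $\P\{\theta_k>0\}>0$ for some $k\ge m+2$, then $f$ is regular.
\end{lemma}

The next two concern the sample covariance. For a countable $S\subset\cH$ write $\rho_S=\sup_S\|s\|$ and $w_S=\E\sup_S|s|$, so that $\rho_S\le2w_S$. Put $\ell_k=\sqrt{2\log\log k}$.

\begin{lemma}\label{dev}
Let $w_S,w_T<\infty$ and $u\ge1$, and put $\bar w_S=w_S+u\rho_S$ and $\bar w_T=w_T+u\rho_T$. With probability at least $1-e^{-u^2}$,
\begin{equation}\label{tail}
\sup_{S\times T}|D_k|\le C\big(\bar w_S\rho_T+\rho_S\bar w_T+\bar w_S\bar w_T/\sqrt k\big),
\end{equation}
where $C$ is absolute. Moreover,
\begin{gather}
\E\sup_{S\times T}|D_k|\le C\big(w_S\rho_T+\rho_Sw_T+w_Sw_T/\sqrt k\big),\label{mean}\\
\limsup_{k\to\infty}\ \ell_k^{-1}\sup_{S\times T}|D_k|\le C\rho_S\rho_T\quad\text{almost surely.}\label{lil}
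\end{gather}
\end{lemma}

Let $D$ be the centered Gaussian bilinear form on $\cH$ with the covariance of $D_k$, namely
\begin{equation}\label{covD}
\E\{D(s,t)D(s',t')\}=\ip s{s'}\ip t{t'}+\ip s{t'}\ip t{s'}.
\end{equation}

\begin{lemma}\label{couple}
If $w_T<\infty$, then $D$ is almost surely bounded on $T\times T$. On an extension of the probability space there are copies $D^{(k)}$ of $D$ with $\sup_{T\times T}|D_k-D^{(k)}|\to0$ in probability.
\end{lemma}

The last lemma is the source of the numbers $4$ and $12$. Call $(x,y)\in\tM$ \emph{maximal} if $V(x,y)=\sigma_c^2(f)$.

\begin{lemma}\label{var}
Let $f$ be regular. With $t$ as in \eqref{decomp},
\begin{equation}\label{varY}
\Var Y=V^2\big(4+8\|t\|^2/r^2\big).
\end{equation}
In the bottleneck case, $t=0$ at every maximal pair. In both cases, with $v$ as in Theorem \ref{main},
\begin{equation}\label{vlimit}
\lim_{\delta\downarrow0}\ \sup\{\Var Y:\ V\ge\sigma_c^2(f)-\delta\}=v\,\sigma_c^4(f).
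\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion is Lemma \ref{nec}, so let $f$ be regular. Positivity of $\theta_k$ follows from Lemma \ref{basic} and Theorem \ref{lytchak}. By \eqref{lil}, $\Delta_k=O(\ell_k)$ almost surely. Then \eqref{gk} and \eqref{expansion} give
\begin{equation}\label{as}
\sup_{\tM}|\gamma_k|=O(\ell_k),\qquad \sup_{\tM}\big|\sqrt k(\hV_k-V)-\gamma_k\big|\to0\quad\text{almost surely.}
\end{equation}
With Lemma \ref{identity}, this proves (i).

For (ii), fix a countable dense subset of $\tM$ and apply Lemma \ref{couple} to the corresponding variables $a,q,n$. Replacing $D_k$ by $D^{(k)}$ in \eqref{gk} gives a bounded copy $\gamma^{(k)}$ of $\gamma$ on that subset, which extends continuously to $\tM$. Hence
\begin{equation}\label{gcouple}
\sup_{\tM}|\gamma_k-\gamma^{(k)}|\to0\quad\text{in probability},
\end{equation}
and \eqref{strong} follows from \eqref{as}.

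Now fix $F$ and write $\sigma=\sigma_c(f,F)$. Let $\Gamma_\delta$ be the supremum in \eqref{gstar}, and let $\Phi(\lambda)=\sup_{x\in F,\,y\ne x}\{\lambda(V-\sigma^2)+\gamma\}$. Then
\[
\Gamma_\delta-\lambda\delta\ \le\ \Phi(\lambda)\ \le\ \max\big(\Gamma_\delta,\ \sup|\gamma|-\lambda\delta\big).
\]
Letting $\delta\to0$ on the left, and $\lambda\to\infty$ and then $\delta\to0$ on the right, we find that
\begin{equation}\label{monotone}
\Phi(\lambda)\downarrow\gamma^*(F)\quad\text{as }\lambda\to\infty .
\end{equation}
By \eqref{strong}, the left side of \eqref{clt} is a copy of $\Phi(\sqrt k)$ plus a term tending to zero in probability. The same $\gamma^{(k)}$ serves for all $F$, so (ii) is proved.

For (iii), let $\sigma=\sigma_c(f)$. By \eqref{as} it suffices to treat
\[
\Phi_k=\sup_{\tM}\{\sqrt k(V-\sigma^2)+\gamma_k\}.
\]
Fix $\delta>0$. By \eqref{as}, eventually $\Phi_k\le\sup\{\gamma_k:V\ge\sigma^2-\delta\}$. By Sudakov's inequality $\cT$ is totally bounded. So we can choose finitely many pairs in $\{V\ge\sigma^2-\delta\}$ whose triples $(a,q,n)$ form a $\delta$-net for the triples of all such pairs. We have
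\[
D_k(s,s)-D_k(s',s')=D_k(s-s',s+s').
\]
Apply \eqref{lil} with $S=\{s-s':s,s'\in\cT,\ \|s-s'\|\le\delta\}$ and $T=\cT+\cT$. It shows that moving to the nearest net point changes $\gamma_k$ by at most $C_\sigma\delta\ell_k$, for large $k$. The Hartman--Wintner law at the net points now gives
\[
\limsup_k\Phi_k/\ell_k\le\sup\{(\Var Y)^{1/2}:V\ge\sigma^2-\delta\}+C_\sigma\delta .
\]
By \eqref{vlimit}, the right side tends to $\sqrt v\,\sigma^2$ as $\delta\to0$.

Conversely, take pairs along which $V\to\sigma^2$ and $\Var Y\to v\sigma^4$. Along a subsequence, $(a,q,n)$ converges in $\cH^3$ and almost surely. Then $Y$ converges, almost surely and in $L^2$, to a centered variable $Y_*$ of variance $v\sigma^4$. Thus $\Phi_k\ge k^{-1/2}\sum_{j\le k}Y_{*,j}$ for all $k$, where the $Y_{*,j}$ are independent copies of $Y_*$. The Hartman--Wintner law gives the lower bound.
\end{proof}

\section{Proof of Lemma \ref{nec}}\label{sec:nec}

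If $\cC(x,y)=1$ for some $x\ne y$, then $f^k(x)=f^k(y)$ almost surely, contrary to the hypothesis. It remains to find a chart at a given $x_0\in M$. We use $m+1$ copies of $f$ as coordinates, and apply a zero--one law to a further copy.

For $u=(u_0,\dots,u_m)\in C(M)^{m+1}$ put $\phi_u=(u_1/u_0,\dots,u_m/u_0)$. Call $u$ \emph{admissible} if $u_0(x_0)\ne0$ and $\phi_u$ is injective near $x_0$. By invariance of domain, $\phi_u$ is then a chart. Let $L_u$ be the linear space of $g\in C(M)$ for which $(g/u_0)\circ\phi_u^{-1}$ is $C^{1,1}$ near $\phi_u(x_0)$. Call $u$ \emph{good} if it is admissible and $\P\{f\in L_u\}>0$.

These conditions are measurable. Indeed, on a fixed compact neighbourhood of $x_0$ where $u_0\ne0$, injectivity of $\phi_u$ is a $G_\delta$ condition. The existence of an $H$ of $C^{1,1}$ norm at most $j$ with $g/u_0=H\circ\phi_u$ is a closed condition, by the Arzel\`a--Ascoli theorem.

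\medskip\noindent\emph{Step 1: $(f_1,\dots,f_{m+1})$ is good with positive probability.}
On $\{\theta_k>0\}$, Theorem \ref{lytchak} shows that $h^k(M)$ is a $C^{1,1}$ submanifold. Almost surely $f_1(x_0)\ne0$. The central projection $z\mapsto(z_2/z_1,\dots,z_k/z_1)$ then takes a neighbourhood of $h^k(x_0)$ in $h^k(M)$ to an $m$-dimensional $C^{1,1}$ submanifold of $\R^{k-1}$. This is locally a $C^{1,1}$ graph over some $m$ of the coordinates, and at least one coordinate remains, since $k\ge m+2$. By exchangeability, with positive probability $u=(f_1,\dots,f_{m+1})$ is admissible and $f_{m+2}\in L_u$. Now apply Fubini's theorem.

\medskip\noindent\emph{Step 2: if $u$ is good, then $f\circ\phi_u^{-1}$ is almost surely $C^{1,1}$ on a fixed ball about $\phi_u(x_0)$.}
There is a ball on which $X=(f/u_0)\circ\phi_u^{-1}$ has finite $C^{1,1}$ norm with positive probability. By the zero--one law this probability is one, and by Fernique's theorem the norm is square integrable. Hence $\E X^2=u_0^{-2}\circ\phi_u^{-1}$ is $C^{1,1}$. It is positive, so $u_0\circ\phi_u^{-1}$ is $C^{1,1}$ on a smaller ball. The claim follows on multiplying.

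\medskip\noindent\emph{Step 3: nondegeneracy.}
Let $u,u'$ be independent copies of $(f_1,\dots,f_{m+1})$. By Step 2 and Fubini's theorem, almost surely on the event that both are good, $\phi_{u'}\circ\phi_u^{-1}$ and its inverse are $C^{1,1}$ near the base points. The derivative of $\phi_{u'}\circ\phi_u^{-1}$ at $\phi_u(x_0)$ is then invertible. By Step 1, we can fix a good $u$ for which this happens with positive probability in $u'$.

Suppose the gradient of $f\circ\phi_u^{-1}$ were degenerate at $\phi_u(x_0)$. Then a fixed directional derivative would vanish almost surely for every component of $u'\circ\phi_u^{-1}$, and hence for $\phi_{u'}\circ\phi_u^{-1}$. This is a contradiction. The covariance of the gradient is continuous, so the gradient is nondegenerate on a neighbourhood as well. \qed

\section{Proof of Lemma \ref{dev}}

We use the following inequality, which in the Gaussian case originates with Schechtman \cite{Schechtman}. It is stated in finite dimensions, and passes to countable subsets of $\cH$ by exhaustion.

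\begin{theorem}[{\cite[Theorem 1.4]{LMPV}}]\label{LMPV}
For a bounded set $U$ and $u\ge0$, with probability at least $1-e^{-u^2}$,
\[
\sup_{s\in U}\big|\,\|Gs\|-\sqrt k\,\|s\|\,\big|\le C(w_U+u\rho_U).
\]
\end{theorem}

Both sides of \eqref{tail} are homogeneous in $S$ and in $T$. So we may assume that
\[
\rho_S+\bar w_S/\sqrt k=\rho_T+\bar w_T/\sqrt k=1 .
\]
Apply Theorem \ref{LMPV} to $U=(S+T)\cup(S-T)$. On the resulting event, $\|As\|+\|s\|\le C$ on $U$, and so $|D_k(s,s)|\le C(\bar w_S+\bar w_T)$ on $U$. Polarisation gives the same bound on $S\times T$, and under our normalisation this is \eqref{tail}. Integration in $u$ gives \eqref{mean}.

For \eqref{lil}, note that the $\sqrt k\,D_k$ are partial sums of independent copies of one process. Put $Z_k=\sqrt k\sup_{S\times T}|D_k|$. Take $u=\sqrt{2\log j}$, and let $z_j$ be $2^{j/2}$ times the right side of \eqref{tail} at $k=2^j$. Then $\P\{Z_k>z_j\}\le j^{-2}$ for all $k\le2^j$. Etemadi's maximal inequality gives
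\[
\P\Big\{\max_{k\le2^j}Z_k>3z_j\Big\}\le3j^{-2}.
\]
Since $z_j\sim2C\rho_S\rho_T\,2^{j/2}\ell_{2^j}$, the Borel--Cantelli lemma completes the proof. \qed

\section{Proof of Lemma \ref{couple}}\label{sec:couple}

By the central limit theorem on finite subsets and Fatou's lemma, \eqref{mean} holds for $D$, without its last term. In particular $D$ is bounded on $T\times T$.

Fix $\delta>0$. By Sudakov's inequality there is a subspace $E\subset\cH$ of finite dimension $d$, with orthogonal projection $\Pi$, such that $s^\perp=s-\Pi s$ has norm at most $\delta$ for all $s\in T$. By Jensen's inequality, the sets $\Pi T$ and $T^\perp=(I-\Pi)T$ have widths at most $w_T$. Split $D_k$ and $D$ into blocks according to $\cH=E\oplus E^\perp$. By \eqref{covD}, the three blocks of $D$ are independent. We couple them one at a time, in the manner of Bartlett's decomposition of a Wishart matrix.

\medskip\noindent\emph{The block $E\times E$.}
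Identify $E$ with $\R^d$. Let $X$ be the $k\times d$ matrix of $G|_E$, and put $\Sigma_k=X^{\mathsf T}X/k$. This block of $D_k$ is $\sqrt k(\Sigma_k-I)$, which converges in law to the corresponding block of $D$. Using $X$ and an independent uniform variable, we can construct a copy of the latter whose distance from $\sqrt k(\Sigma_k-I)$ tends to zero in probability.

\medskip\noindent\emph{The block $E\times E^\perp$.}
For $k\ge d$ put $G'=(X^{\mathsf T}X)^{-1/2}X^{\mathsf T}G$ on $E^\perp$. The matrix $(X^{\mathsf T}X)^{-1/2}X^{\mathsf T}$ has orthonormal rows and is independent of $G|_{E^\perp}$. Hence $G'$ is independent of $X$, and its $d$ coordinates are independent isonormal processes on $E^\perp$. By \eqref{covD}, the form $\ip e{G's}$, for $e\in E$ and $s\in E^\perp$, has exactly the law of the mixed block of $D$. On the other hand,
\[
D_k(e,s)=k^{-1/2}\ip{Xe}{Gs}=\ip{\Sigma_k^{1/2}e}{G's}.
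\]
On $\Pi T\times T^\perp$ the two forms differ by at most $\rho_T\|\Sigma_k^{1/2}-I\|\sup_{T^\perp}\|G's\|$. This tends to zero in probability, because the last factor is finite and its law does not depend on $k$.

\medskip\noindent\emph{The block $E^\perp\times E^\perp$.}
Take a copy of this block of $D$ which is independent of everything else. By \eqref{mean}, both it and the corresponding block of $D_k$ have expected supremum at most $C(\delta w_T+w_T^2/\sqrt k)$ on $T^\perp\times T^\perp$.

\medskip
The three blocks that we have constructed are independent, and so form a copy $D^{(k,\delta)}$ of $D$. We have shown that
\[
\limsup_{k\to\infty}\E\Big\{1\wedge\sup_{T\times T}|D_k-D^{(k,\delta)}|\Big\}\le C\delta w_T .
\]
It remains to let $\delta=\delta_k$ tend to zero sufficiently slowly. \qed

\section{Proof of Lemma \ref{var}}\label{sec:var}

If $V=0$ then $Y=0$. Otherwise put $\nu=n/\|n\|$, so that $Y=V(\nu^2+a^2-2q^2)$. Unit vectors $s,s'\in\cH$ satisfy $\operatorname{Cov}(s^2,s'^2)=2\ip s{s'}^2$. Since $\nu\perp a$,
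\[
\Var Y=V^2\big(12-8\ip\nu q^2-8\ip aq^2\big).
\]
By \eqref{decomp}, $\ip\nu q^2+\ip aq^2=1-\|t\|^2/r^2$, which proves \eqref{varY}. Also by \eqref{decomp},
\begin{equation}\label{tangent}
\|t\|^2/r^2=1-r^2(1+V)/4 .
\end{equation}
This tends to $1$ at the diagonal, so \eqref{vlimit} holds in the curvature case.

In the bottleneck case, $\{V\ge\sigma_c^2(f)-\delta\}$ is a compact subset of $\tM$ for small $\delta$. So \eqref{vlimit} follows once we know that $t=0$ at maximal pairs. We show that a maximal pair $(x,y)$ with $t\ne0$ forces the curvature case.

Identify $M$ with its image in $\cH$, and put $\tau=(1+\sigma_c^2(f))^{-1/2}$. For $z,z'\in M$ and $\zeta\perp T_z$, \eqref{decomp} gives
\begin{equation}\label{fed}
\ip{z'-z}\zeta\le\frac{\|z'-z\|^2\,\|\zeta\|}{2\tau}.
\end{equation}
If equality holds with $\zeta\ne0$ and $z'\ne z$, then $(z,z')$ is maximal. Let $\zeta=\tau(n(x,y)-x)$, a unit vector orthogonal to $T_x$, and let $o=x+\tau\zeta$. By \eqref{fed}, for $z\in M$,
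\[
\|z-o\|^2-\tau^2=\|z-x\|^2-2\tau\ip{z-x}\zeta\ge0 .
\]
So $M$ does not enter the sphere $\mathcal S$ of radius $\tau$ about $o$. The points $x$ and $y$ lie on $\mathcal S$, and $(x,z)$ is maximal for every $z\in M\cap\mathcal S$ other than $x$.

Put $l=\|x-y\|/2$. Since $t\ne0$, \eqref{tangent} gives $l<\tau$. Let $p=(x+y)/2$, let $z$ be a point of $M$ nearest to $p$, and let $d=\|p-z\|\le l$. As $\|p-o\|=\sqrt{\tau^2-l^2}$, we have
\[
d\ge\tau-\sqrt{\tau^2-l^2}>0 .
\]
Now $p-z\perp T_z$. Adding \eqref{fed} for $z'=x$ and $z'=y$, with $\zeta=p-z$, gives $2d^2\le d(d^2+l^2)/\tau$. Since $d<\tau$, this says that $d\le\tau-\sqrt{\tau^2-l^2}$. Equality therefore holds, and $z$ is the midpoint of the shorter arc of $\mathcal S$ from $x$ to $y$. Repeating the argument with $z$ in place of $y$, we obtain maximal pairs $(x,z_j)$ with $z_j\to x$. \qed

\section{Fluctuation theory for local and global reaches}\label{sec:fluct}

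The limit \eqref{gstar} simplifies in two situations. For the second, let $\bM$ be the compact space obtained by adjoining the unit tangent bundle to $\tM$. Here $(x_j,y_j)\to(x,X)$ if $x_j,y_j\to x$ and $(y_j-x_j)/r(x_j,y_j)\to X$ in a chart.

\begin{theorem}\label{fluct}
Let $f$ be regular.
\begin{enumerate}
\item[\rm(i)] In the bottleneck case, $\gamma^*(M)$ is the maximum of $\gamma$ over the maximal pairs. If there is only one such pair up to order, then $\gamma^*(M)\sim N(0,4\sigma_c^4(f))$.
\item[\rm(ii)] Suppose that the charts can be chosen so that the paths are $C^2$. Then $V$ and $\gamma$ extend continuously to $\bM$. For closed $F$, $\gamma^*(F)$ is the maximum of $\gamma$ over the maximisers of $V$ among the points of $\bM$ with $x\in F$. If $V$ is maximised on $\bM$ only at $(x,\pm X)$, then $\gamma^*(M)\sim N(0,12\sigma_c^4(f))$.
\item[\rm(iii)] If, in addition, $x\mapsto\gamma^*(\{x\})$ is almost surely continuous, then the convergence \eqref{clt} of the local fluctuations holds in $C(M)$.
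\end{enumerate}
\end{theorem}

\begin{proof}
The first claim of (i) follows from compactness and the continuity of $\gamma$ on $\tM$. At a maximal pair $t=0$, so $\{a,\nu\}$ is an orthonormal basis of the plane of $f(x)$ and $f(y)$. So is $\{p,q\}$, where $p$ is the unit vector along $f(x)+f(y)$. Hence $Y=V(p^2-q^2)$. The reversed pair is also maximal, by \eqref{tangent}, and has the same $Y$. Now use \eqref{varY}.

For (ii), Taylor's formula shows that, as $(x_j,y_j)\to(x,X)$, the chord $q$ tends to $Xf(x)$, and $n$ tends to the component of $\partial^2f(x)(X,X)$ orthogonal to $\cE_x$. The convergence holds both pathwise and in $\cH$. So $V$, $Y$ and every $\gamma_k$ extend continuously to $\bM$, and the boundary values are even in $X$. By \eqref{gcouple}, the uniform distance from $\gamma^{(k)}$ to $C(\bM)$ tends to zero in probability. Its law does not depend on $k$, so it is zero. The remaining claims follow from compactness, \eqref{varY} and \eqref{tangent}.

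For (iii), the functions $x\mapsto\sup_y\{\lambda(V(x,y)-\sigma_c^2(f,x))+\gamma(x,y)\}$ are continuous by (ii). They decrease to $\gamma^*(\{x\})$ by \eqref{monotone}. Dini's theorem and \eqref{strong} finish the proof.
\end{proof}

The variance $4$ in (i) is that of Fisher's $z$-transform. At a bottleneck, $\log V$ is twice the $z$-transform of the correlation $\cC(x,y)$.

\section{Proof of Theorem \ref{finite}}\label{sec:finite}

Since $\cK$ contains an $m$-dimensional unit sphere, $w_1\ge\sqrt m$. In particular $k\ge2m+2$ if $c$ is small. By \eqref{tail}, with probability at least $1-e^{-u^2}$ we have $\sup_{\cK\times\cK}|D_k|\le C\ep\sqrt k$. By \eqref{factor} it then suffices to estimate
\[
R=\sup\|(I-P_x)An\| .
\]
Here and below, suprema are over $x\in F$ and $y\ne x$. Each of the four applications of Gaussian concentration below fails with probability at most $e^{-u^2}$.

For the upper bound we use the Chevet--Gordon comparison \cite{Gordon}. For unit vectors $z,z'\in\R^k$, and two values $n,n'$,
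\[
\E\big(\ip z{Gn}-\ip{z'}{Gn'}\big)^2=\|n-n'\|^2+\ip n{n'}\|z-z'\|^2\le\|n-n'\|^2+\sigma^2\|z-z'\|^2 .
\]
The Sudakov--Fernique inequality gives $\E\sup\|Gn\|\le\sigma\sqrt k+w_2$. By concentration,
\begin{equation}\label{upper}
R\le\sup\|An\|\le(1+C\ep)\sigma+w_2/\sqrt k .
\end{equation}

For the first lower bound, fix a pair with $\|n\|\ge(1-\ep)\sigma$. The vector $Gn$ is independent of $G|_{\cE_x}$, so $\|(I-P_x)Gn\|$ has the law of $\|n\|\chi_{k-m-1}$. By concentration this chi variable is at least $\sqrt{k-m-2}-\sqrt2u$. Hence $R\ge(1-C\ep)\sigma$.

For the second, let $e_1$ be the first basis vector of $\R^k$. By concentration,
\[
\sup_{\cK}|s_1|\le w_1+\sqrt2u,\qquad \sup n_1\ge w_2-\sqrt2u\sigma .
\]
The first inequality gives, for all $x$,
\[
\|P_xe_1\|=\sup_{s\in\cE_x,\ \|s\|=1}|s_1|/\|Gs\|\le C\ep .
\]
Now $\|(I-P_x)An\|\ge\ip{e_1}{(I-P_x)An}\ge n_1/\sqrt k-\|P_xe_1\|\,\|An\|$. With \eqref{upper}, this yields
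\[
R\ge w_2/\sqrt k-C\ep\big(\sigma+w_2/\sqrt k\big).
\]
Use this bound when $w_2/\sqrt k\ge\sigma$, and the first one otherwise. \qed

\section{Proof of Theorem \ref{ldp}}\label{sec:ldp}

Write $\sigma=\sigma_c(f)$ and $\psi(s)=(s-1-\log s)/2$. The function $I$ is continuous and increasing on $[1,\infty)$, and
\begin{equation}\label{opt}
\min\big\{\psi(s_1)+\psi(s_2)+\psi(s_3):\ \sqrt{s_1s_2}=\lambda s_3\big\}=I(\lambda).
\end{equation}
Indeed, the arithmetic--geometric mean inequality reduces the problem to $s_1=s_2=\lambda s_3$, and the minimum is then at $s_3=3/(2\lambda+1)$.

\subsection{The upper bound}

Since $Aa\in A\cE_x$, \eqref{id} gives
\[
\hV_k^{1/2}\le U(A):=\frac{\|Aa\wedge An\|}{\|Aq\|^2-b^2}.
\]
Let $\Sigma$ be a positive definite operator on a finite-dimensional $E\subset\cH$. Put $B=\Sigma^{1/2}\oplus I$ on $E\oplus E^\perp$, and define $U(B)$ by the same formula, with $B$ also replacing $A$ in $b$. Append three ones to the list of eigenvalues of $\Sigma$. Let $s_1,s_2$ be the two largest entries and $s_3$ the smallest. Then $\|Ba\wedge Bn\|\le\sigma\sqrt{s_1s_2}$.

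To bound the denominator, put $z=a'/\|Ba'\|-a/\|Ba\|$. The calculation \eqref{denom} gives
\[
r^2(\|Bq\|^2-b^2)=\|Ba\|\|Ba'\|\,\|Bz\|^2\ge s_3\|Ba\|\|Ba'\|\,\|z\|^2\ge s_3r^2 .
\]
The last step uses $\|\alpha a-\alpha'a'\|^2=(\alpha-\alpha')^2+\alpha\alpha'r^2$. Thus $U(B)\le\sigma\sqrt{s_1s_2}/s_3$.

Fix $\mu\in(1,\lambda)$, and let $J(\Sigma)=\operatorname{tr}\psi(\Sigma)$. If $J(\Sigma)<I(\mu)$, then $U(B)\le\mu\sigma$ by \eqref{opt}. In addition, the spectrum of $B$ then lies in a compact subinterval of $(0,\infty)$ depending only on $\mu$. Now $U$ is a continuous function of the inner products among the images of $a,a',q,n$, and at $B$ its denominators are bounded below. So there is an $\eta>0$, not depending on $E$, such that $\cot\theta_k\le\lambda\sigma$ whenever
\begin{equation}\label{two}
J(\Sigma)<I(\mu)\qquad\text{and}\qquad\sup_{s,s'\in\cT}|\ip{As}{As'}-\ip{Bs}{Bs'}|\le\eta .
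\end{equation}

Choose $E$ as in Section \ref{sec:couple}, for the set $\cT$ and a small $\delta$, and take $\Sigma=\Sigma_k$. Then
\[
\ip{As}{As'}-\ip{Bs}{Bs'}=k^{-1/2}\big(D_k(s^\perp,s')+D_k(\Pi s,s'^\perp)\big).
\]
Apply \eqref{tail} to both terms, with $u^2=kI(\lambda)$. Outside an event of probability $2e^{-kI(\lambda)}$, the supremum in \eqref{two} is at most $C_{\lambda,\sigma}\delta+O(k^{-1/2})$. This is less than $\eta$ for a small fixed $\delta$ and large $k$.

By Cram\'er's theorem \cite{DZ}, the sample covariance matrices $\Sigma_k$ satisfy the large deviation principle with rate function $J$. Hence $\P\{J(\Sigma_k)\ge I(\mu)\}\le e^{-kI(\mu)+o(k)}$. Letting $\mu\uparrow\lambda$ proves the upper bound.

\subsection{The lower bound}

In the curvature case, take pairs approaching the diagonal with $V\to\sigma^2$, and fix $k\ge2m+2$. Extend $a$ and $t/\|t\|$ to an orthonormal basis of $\cE_x$, and append $n/\|n\|$. The images of these vectors under $G$ are independent standard normal vectors. Moreover $a'-a\to0$ and $q-t/\|t\|\to0$. By \eqref{id} and Gram--Schmidt orthogonalisation, $\hV_k^{1/2}$ converges in law along these pairs to
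\[
\sigma\,\chi_k\,\chi_{k-m-1}\big/\chi_{k-1}^2 ,
\]
with independent chi variables. Therefore
\[
\P\{\cot\theta_k>\lambda\sigma\}\ge\P\{\chi_k\chi_{k-m-1}>\lambda\chi^2_{k-1}\}.
\]
The squares of the three chi variables, divided by $k$, each satisfy the large deviation principle with rate $\psi$. By \eqref{opt}, the last probability is at least $e^{-kI(\lambda)+o(k)}$. \qed

\section*{Appendix 1}

We prove Lemma \ref{basic}. Cover $M$ by finitely many charts, shrunk so that the gradient is uniformly nondegenerate on each. Let $L$ be the largest of the $C^{1,1}$ norms of $f$ in these charts. By Fernique's theorem, $\E L^2<\infty$. Hence $x\mapsto f(x)\in\cH$ is a $C^{1,1}$ immersion, and it is injective because $\cC<1$ off the diagonal. It follows that the charts are $C^{1,1}$ compatible. It also follows that $r(x,y)$ is comparable to $|x-y|$ for nearby points, and bounded below for the others. Consequently $\sup_{\cK}|s|\le CL$, with $C$ now depending on $f$.

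By Taylor's formula, $f(y)$ is an element of $\cE_x$ plus a remainder $Q$ with $|Q|\le CLr^2$. For distant points we simply take $Q=f(y)$. So $\|Q\|\le Cr^2$. If $Q'$ is the projection of $Q$ onto $\cE_x$, then $|Q'|\le\|Q\|\sup_{\cK}|s|\le CLr^2$. Since $n=2(Q-Q')/r^2$, we obtain $\sup_{\cT}|s|\le CL$.

For the last claim consider two $\R^k$-valued fields. One is $Gs$, with $s$ a unit vector of some $\cE_x$. The other is $G(f(y)-\lambda f(x))$, with $x\ne y$ and $\lambda>0$. Both have locally Lipschitz paths and positive variance, and their parameter spaces have dimension at most $2m+1$. On a compact piece of parameter space, restrict to the event that the Lipschitz constant is at most $\Lambda$. A zero then forces the field to have norm at most $C\Lambda\delta$ at one of $O(\delta^{-2m-1})$ grid points. This has probability $O(\delta^{k-2m-1})$, which tends to zero with $\delta$. So almost surely neither field vanishes. For the first this means that $h^k$ is a well defined immersion, and for the second that it is injective. \qed

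\section*{Appendix 2}

The first three examples live on the circle $M=\R\cup\{\infty\}$. Let $\xi_0,\xi_1,\xi_2$ be independent standard normal variables. Let $(\eta_j)_{j\ge1}$ be a centered Gaussian sequence with unit variances, independent of them, and let $\alpha_j\in[0,1]$. Fix a smooth $\beta\ge0$ supported in $(1,2)$, with maximum $1$. Put
\[
\nu(z)=\xi_2\cos\big(\alpha_j\beta(2^jz)\big)+\eta_j\sin\big(\alpha_j\beta(2^jz)\big)\quad\text{on }[2^{-j},2^{1-j}],
\]
and $\nu(z)=\xi_2$ elsewhere. Define
\[
f(z)=\frac{\xi_0+2z\xi_1+2z^2\nu(z)}{1+2z^2}.
\]
This process has unit variance, and $n(0,z)=\nu(z)$. Its projection onto the span of $\xi_0,\xi_1$ is a fixed embedded ellipse. On the $j$-th interval, the $i$-th derivative of $z^2\nu(z)$ is at most $C2^{(i-2)j}(|\xi_2|+\alpha_j|\eta_j|)$, for $i\le2$. Hence the paths are $C^1$, and the length of $f(M)$ in $\cH$, the width $w_1$ and $\sigma_c(f)$ are bounded by an absolute constant. Also $\sigma_c(f)\ge1$.

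\medskip\noindent\textbf{Finiteness of $\sigma_c(f)$ is not enough.}
Take independent $\eta_j$ and $\alpha_j=1$. Then $\sup_zn(0,z)=\infty$ almost surely. The variable $n$ depends only on the curve $f(M)\subset\cH$ and its tangent lines, so by Lemma \ref{basic} the process is not regular. Thus $\theta_k=0$ for all $k\ge3$.

\medskip\noindent\textbf{A regular process with no functional central limit theorem for $Y$.}
Take independent $\eta_j$ and $\alpha_j=(2\log(j+2))^{-1/2}$. Then $\sup_j\alpha_j|\eta_j|<\infty$, so $f$ is regular. Let $z_j$ satisfy $\beta(2^jz_j)=1$. Then $\gamma(0,z_j)$ converges in $L^2$ to
\[
\gamma_0=D(\xi_2,\xi_2)+D(\xi_0,\xi_0)-2D(\xi_1,\xi_1).
\]
The difference is $2\alpha_jD(\xi_2,\eta_j)+o(1)$ almost surely, and the $D(\xi_2,\eta_j)$ are independent standard normal variables. So $\limsup_j\gamma(0,z_j)=\gamma_0+2$. Thus $\gamma$ is not uniformly continuous in its canonical metric, and the $\gamma_k$ have no tight limit in the supremum norm. Theorem \ref{main} applies nevertheless.

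\medskip\noindent\textbf{The ambient dimension can matter.}
Let $\eta_1,\dots,\eta_J$ be a $\frac12$-net of the unit sphere of a $d$-dimensional Gaussian space. Take $\alpha_j=1$ for $j\le J$ and $\alpha_j=0$ afterwards. Then $f(M)$ is a $C^\infty$ curve in $S^{d+2}$, with bounded length and with reach bounded below, while $w_2(M)\asymp\sqrt d$. By Theorem \ref{finite}, for $k$ above an absolute constant, with probability at least $0.99$,
\[
\cot\theta_k\asymp1+\sqrt{d/k}.
\]
So a loss of the order found in \cite{EW} does occur. No condition on $k$ involving only dimension, volume and reach can guarantee that the reach is preserved.

\medskip\noindent\textbf{The local fluctuations need not converge in $C(M)$.}
Let $M\subset S^2$ be a smooth convex curve obtained by slightly rounding the corners of an equilateral triangle. Let $f(x)=\ip\xi x$, with $\xi$ standard normal in $\R^3$. For $x$ near the midpoint $x_0$ of a side, $V(x,\cdot)$ is maximised at the other contact points of the largest inscribed disc tangent at $x$.

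At $x_0$ there are two such points. They give the same $n$ but non-proportional chords $q$, and so different variables $Y$. Hence $\E\gamma^*(\{x_0\})>0$. At nearby $x\ne x_0$ there is only one, so $\gamma^*(\{x\})$ is a centered normal variable of bounded variance. The limit in \eqref{clt} is therefore not continuous in law at $x_0$, which rules out convergence in $C(M)$.

\end{document}
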